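\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[textwidth=6.5in,top=1in,bottom=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\PlGH}[1]{\operatorname{Pl\text{-}GH}(#1)}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\tp}{{\mathsf T}}
\newcommand{\diag}{\operatorname{diag}}

\title{A Short Proof of the Dichotomy for Planar Graph\\
Homomorphisms with Nonnegative Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
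\maketitle

\begin{abstract}
We give a short proof of the dichotomy of Liu and Meng and of Cai and
Tang for counting planar graph homomorphisms with a fixed symmetric
nonnegative matrix. The same argument yields the classification with
positive vertex weights. The proof rests on a multinomial identity:
the signatures of planar gadgets generate a family of monomial matrices
whose entries sum to a product of powers of linear forms. On each
factor, a root of the partition function is therefore affine in every
edge parameter, and deletion--contraction identifies it with a Potts
partition function. Hardness follows without recognizing a Hamming
graph, which is the central task of both earlier proofs. Zero entries
are then handled by continuation from the positive case.
\end{abstract}

\section{Introduction}\label{sec:introduction}

The partition function of a spin system is a weighted count of the
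colorings of a graph. For nonnegative weights on general graphs, it is
$\#\mathrm P$-hard to compute except when it breaks into sums over
single vertices \cite{dyerGreenhill,bulatovGrohe}. In the plane there
is a further algorithm: the Fisher--Kasteleyn--Temperley (FKT) method
evaluates the Ising model in zero field \cite{kasteleyn,fisher}.

Liu and Meng \cite{liuMeng} and, independently, Cai and Tang
\cite{caiTang} recently proved that planarity offers nothing else.
Both proofs reconstruct a product of complete graphs on the set of
colors, one through matrix entropy and Euclidean geometry, the other
through a classification of distance-regular graphs. They then discard
every factor with three or more vertices as hard. Must these factors be
constructed in order to be discarded? We show that their partition
functions can be identified directly.

Let $M$ be a symmetric nonnegative matrix indexed by the colors
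$[q]=\{1,\ldots,q\}$, and let $w\in\R_{>0}^q$. For a graph $G$, put
\[
 Z_{M,w}(G)=\sum_{\sigma:V(G)\to[q]}\;
   \prod_{v\in V(G)}w_{\sigma(v)}
   \prod_{uv\in E(G)}M_{\sigma(u),\sigma(v)}.
\]
The problem $\PlGH{M,w}$ asks for this number when $G$ is planar.
We drop $w$ from the notation when all its entries are $1$.
Reductions and hardness refer to polynomial-time Turing reductions.

\subsection{Main results}

The tractable matrices are built from two kinds of factors. The Ising
tensors are
\[
 T(\boldsymbol\rho)=\bigotimes_{r=1}^dW(\rho_r),\qquad
 W(\rho)=\begin{pmatrix}1&\rho\\\rho&1\end{pmatrix},\qquad
 d\ge0,\quad\rho_r>0,
\]
where the empty product is $[1]$. A matrix is \emph{elementary} if it
equals
\[
 aa^\tp\qquad\text{or}\qquad
 \begin{pmatrix}0&ab^\tp\\ba^\tp&0\end{pmatrix}
\]
for positive vectors $a,b$, each of any length at least one.
The \emph{support components} of $M$ are its principal submatrices on
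the connected components of the graph $\{ij:M_{ij}>0\}$.

\begin{theorem}[Nonnegative interactions \cite{liuMeng,caiTang}]\label{thm:main}
Fix a symmetric nonnegative matrix $M$ with algebraic entries.
Suppose that every support component is $[0]$ or can be relabeled as
$A\otimes T(\boldsymbol\rho)$, with $A$ elementary and with
$A,\boldsymbol\rho$ depending on the component. Then
$\PlGH M\in\mathsf{FP}$. Otherwise $\PlGH M$ is $\#\mathrm P$-hard.
\end{theorem}

Vertex weights cost almost nothing in our argument, so we carry them
throughout. Merging colors with identical rows, and adding their
weights, does not change $Z_{M,w}$. It is therefore enough to classify
matrices with distinct rows.

\begin{theorem}[{Vertex weights \cite[Theorem~5.4]{liuMeng}}]\label{thm:weighted}
Fix $M$ as above, with distinct rows, and a positive algebraic vector
$w$. Suppose that every support component is $[0]$ or can be relabeled
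as $A\otimes T(\boldsymbol\rho)$ with weights
$\lambda\otimes\one_{2^d}$, where $A$ is elementary and all
$\rho_r\ne1$. Then $\PlGH{M,w}\in\mathsf{FP}$. Otherwise
$\PlGH{M,w}$ is $\#\mathrm P$-hard.
\end{theorem}

Our contribution is the proof. Beyond textbook algebra, it uses the
FKT algorithm and two classical hardness theorems, all stated in
Section~\ref{sec:endpoints}. It invokes no result of
\cite{liuMeng,caiTang}. We do not revisit the applications of the
dichotomy or its transfer to nonalgebraic weights
\cite[Section~6]{liuMeng}.

\subsection{Related work}

Cai and Maran treated three colors and the full-rank case with four
colors \cite{caiMaran3,caiMaran4}. Interpolation along multiplicative
relations, together with analytic families of gadgets, is central to
that work and to its sequels \cite{cmy,cmt}. Our single simulation
lemma is a version of this interpolation.

Liu and Meng \cite{liuMeng} maximize the support of a matrix logarithm.
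A Wheatstone gadget, entropy continuation, and a Euclidean embedding
show that this support is a product of cliques. Further arguments
isolate a hard Boolean factor by branch points, restrict zero patterns
by divisibility, and align the sides of a rectangular matrix by a
Fourier norm bound. None of these steps is needed below. We do borrow
three smaller devices from their paper: restricting a root by orthogonal
projection, taking a root of a partition function, and recovering
amplitudes from moments after normalizing rows.

Cai and Tang \cite{caiTang} study the linear space of entrywise
logarithms of realizable matrices. They differentiate curves in this
space and use unique factorization of polynomials to obtain coordinate
metrics. Our framework is closest to theirs, and it uses all three of
these ideas. They go on to compute intersection numbers, apply Egawa's
classification, and exclude Doob graphs with a special gadget.
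Nonconstant diagonals require a separate theorem. Here
Lemma~\ref{lem:root-affine} supplies hardness in all these cases at once.

The counters in Section~\ref{sec:counters} are the \emph{jump counters}
of Kr\"uhner and Larsson \cite{kruhnerLarsson}, introduced for affine
Markov processes on compact state spaces. We adapt their idea to a
symmetric generator whose entries may have either sign. The geometric
counterpart is the recognition of products of projective spaces among
toric varieties by their Demazure roots; see \cite{nill}.
Deletion--contraction for the Potts model is classical
\cite{fortuinKasteleyn}. What we add is its application to a root of the
partition function of an unknown interaction.

\subsection{Proof overview}

Suppose first that $M$ is positive. Let $\cT$ consist of all positive
matrices satisfying the multiplicative relations common to the planar
gadgets of $M$. This family is itself closed under planar gadgets, and
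one interpolation simulates its algebraic members. Limits and
derivatives can then be taken in $\cT$ without further reductions.

An example to keep in mind is the family of all $C^{\otimes n}$, with
$C$ a positive $s\times s$ matrix. Each entry is a monomial in the
entries of $C$, and the sum of all entries is the $n$th power of a
linear form. Section~\ref{sec:structure} shows that, once proportional
rows are merged, $\cT$ is a tensor product of families with these two
properties. The exponents in the monomials count tokens in urns, and
the proof is a short analysis of how the tokens can move.

Consider one factor. It contains a curve of matrices
$(t^{\Delta(i,j)})$ running from the identity at $t=0$ to the all-ones
matrix at $t=1$. Give every edge $e$ of a planar graph its own parameter
$t_e$. The rest of the graph is a planar gadget between the ends of $e$,
so the partition function is the $n$th power of an affine function of
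$t_e$. Its $n$th root is thus determined by the cases in which each
edge is contracted or deleted. It follows that this root is the
$s$-state Potts partition function, where $s^n$ is the number of colors.
This gives hardness for $s\ge3$, and the same computation handles a
nonconstant diagonal. Only the Boolean cube is left to recognize.

Section~\ref{sec:nonnegative} restores proportional rows and treats
bipartite components. For a component with zero entries, long paths
give positive interactions. Their tensor form is a polynomial
condition, so it persists down to paths of length one.

\section{Tori and planar simulation}\label{sec:tools}

Loops and parallel edges are allowed, and a loop adds two to the
degree. Edges carrying a matrix that may be nonsymmetric are oriented.
We write $A>0$ if all entries are positive, and $A\succ0$ if $A$ is
symmetric positive definite. The symbols $A\circ B$, $A^{\circ t}$,
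$\exp_\circ$, and $\log_\circ$ denote entrywise operations, whereas
$A^t$ and $\log A$ are matrix functions. The all-ones matrix is $J$,
and $0^0=1$.

\subsection{Tori and continuation}

Let $\Omega$ be a finite set. A \emph{torus} on $\Omega$ is a set
$\cT=\exp_\circ\cH$, where $\cH\subseteq\R^\Omega$ is a linear subspace
that contains the constants and is defined by equations with integer
coefficients. It is closed under entrywise products and entrywise real
powers. It is also the set of positive solutions of a system of
binomial equations, so it contains every positive limit of its members.

\begin{lemma}[Continuation]\label{lem:continuation}
Let each entry of $F(t)$ be a real linear combination of functions
$\lambda^t$ with $\lambda>0$. A polynomial that vanishes at $F(t)$ for
infinitely many real $t$ does so for all real $t$. In particular, if
$F(1),F(2),\ldots$ lie in a torus $\cT=\exp_\circ\cH$ and $F(0)>0$, then
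\[
 F(0)\in\cT,\qquad F'(0)/F(0)\in\cH,
\]
with entrywise division.
\end{lemma}
\begin{proof}
A polynomial in the entries of $F(t)$ is again such a combination.
By Rolle's theorem and induction on the number of terms, a nonzero
combination has finitely many real zeros. Applied to the binomials
defining $\cT$, this gives $\log_\circ F(t)\in\cH$ for $t$ near zero.
Now differentiate.
\end{proof}

\subsection{The torus of a positive interaction}

A \emph{source} is a positive algebraic matrix $B\in\R^{X\times Y}$
together with positive algebraic weights $w$ on $X\cup Y$. It is of
one of two kinds. A \emph{symmetric} source has $X=Y$ and $B=B^\tp$,
and its partition function is evaluated on all planar graphs.
A \emph{bipartite} source has disjoint $X,Y$. It is evaluated on planar
graphs with a given bipartition, whose parts are colored from $X$ and
$Y$, respectively.

A \emph{planar gadget} is a graph with an ordered pair of distinct
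terminals that is planar even after an edge is added between them. It
need not be connected. When its edges carry matrices, its
\emph{signature} is the matrix of partition functions with the terminal
colors fixed and the terminal weights omitted. Replacing edges by
planar gadgets turns planar graphs into planar graphs, and planar
gadgets into planar gadgets.

A torus $\cT$ on $X\times X$ is \emph{$w$-closed} if it contains the
signature of every planar gadget with edge matrices in $\cT$ and vertex
weights $w$. We say \emph{closed} when $w=\one$. A closed torus is, in
particular, closed under matrix products and transposition.

A \emph{field} of a $w$-closed torus is the diagonal $u$ of one of its
members. A loop places the extra factor $u_{\sigma(v)}$ at any vertex
$v$, so $u$ is a field exactly when $u\one^\tp\in\cT$. Thus products,
real powers, and positive limits of fields are fields.

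\begin{lemma}[The gadget torus]\label{lem:torus}
For every source there is a $w$-closed torus $\cT$ on $X\times X$ with
the following properties.
\begin{enumerate}
\item It contains the signature of every planar gadget of the source
whose terminals are both colored from $X$.
\item For fixed algebraic $N_1,\ldots,N_r\in\cT$, evaluating planar
graphs with these edge matrices and vertex weights $w$ reduces to the
source.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\cG$ be the set of positive rational multiples of the signatures
in~(1). It contains $J$ and $2J$, and parallel composition makes it a
monoid under $\circ$. Let $\cT$ be the set of positive matrices
satisfying every equality between monomials in the entries that holds
throughout $\cG$. This is a torus containing $\cG$.

\emph{Closure.}
Suppose a polynomial vanishes on $\cG$, and group its monomials by
their restrictions to $\cG$. Distinct characters of a monoid are
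linearly independent, so the coefficients in each group sum to zero.
The monomials of a group agree on $\cT$, so the polynomial vanishes
on $\cT$. Treating one argument at a time, we see that a polynomial
vanishing on $\cG^r$ vanishes on $\cT^r$.

The signature of a gadget with $r$ edges is a polynomial map of its
edge matrices. By substitution, it sends $\cG^r$ into $\cG$. Composing
it with the binomials defining $\cT$ shows that it sends $\cT^r$
into $\cT$.

\emph{Simulation.}
Fix tuples $A_1,\ldots,A_k\in\cG^r$ whose entrywise logarithms span the
same real space as $\log_\circ\cG^r$. Two monomials that agree at
$A_1,\ldots,A_k$ agree on $\cG^r$, and hence on $\cT^r$.
The value of an instance with $m$ edges is a homogeneous polynomial $Z$
of degree $m$ in the tuple $(N_1,\ldots,N_r)$. There are polynomially
many monomials of this degree. Let $\Xi_l$ be the set of their values
at $A_l$. Then
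\[
 Z\bigl(A_1^{\circ e_1}\circ\cdots\circ A_k^{\circ e_k}\bigr)
 =\sum_{\xi\in\Xi_1\times\cdots\times\Xi_k}
    c_\xi\,\xi_1^{e_1}\cdots\xi_k^{e_k},
 \qquad 0\le e_l<|\Xi_l|,
\]
where $c_\xi$ is the total coefficient of the monomials with values
$\xi$. Up to a known scalar, each left side is a source query of
polynomial size. The matrix of this system is a tensor product of $k$
invertible Vandermonde matrices over a fixed number field, so we can
find all $c_\xi$ in polynomial time. The monomials with values $\xi$
share one value at $(N_1,\ldots,N_r)$. Multiplying it by $c_\xi$ and
summing gives the answer.
\end{proof}

The next lemma will select a support component or one of its sides.
We reproduce the argument of \cite[Lemma~2.3]{liuMeng}.

\begin{lemma}[Restricting one vertex]\label{lem:pin}
Fix $X\subseteq[q]$. Given a rooted planar graph $G$, computing the
contribution to $Z_{M,w}(G)$ of the colorings with root color in $X$
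reduces to $\PlGH{M,w}$.
\end{lemma}
\begin{proof}
Let $f_G(i)$ be the value of $G$ with root color $i$ and without the
root weight. For the inner product $\langle f,g\rangle=\sum_iw_if(i)g(i)$,
we want $\langle\one_X,f_G\rangle$. We may replace $\one_X$ by its
orthogonal projection onto the span of all the vectors $f_F$, with $F$
rooted and planar. This projection is a fixed finite combination of
them with algebraic coefficients. Each $\langle f_F,f_G\rangle$ is the
value of the planar graph obtained by identifying the two roots.
\end{proof}

\subsection{Three classical results}\label{sec:endpoints}

The FKT algorithm solves $\PlGH{W(\rho)}$ in polynomial time for every
fixed algebraic $\rho>0$ \cite{kasteleyn,fisher}.

Vertigan \cite{vertigan} proved that evaluating the Tutte polynomial of
a planar graph at a fixed rational point $(x,y)$ is $\#\mathrm P$-hard
unless $(x-1)(y-1)\in\{1,2\}$ or $(x,y)=\pm(1,1)$. The Potts partition
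function $Z_{I_s+J_s}$ is the evaluation at $(s+1,2)$ times a factor $s$
for each connected component. Hence $\PlGH{I_s+J_s}$ is hard for
every integer $s\ge3$.

Vadhan \cite{vadhan} proved that counting independent sets in planar
graphs is $\#\mathrm P$-hard. Hence $\PlGH H$ is hard for
\begin{equation}\label{eq:biased}
 H=\begin{pmatrix}4&1\\1&1\end{pmatrix}.
\end{equation}
Indeed, replacing every edge by $m$ parallel edges evaluates at $4^m$ a
polynomial of degree at most $|E(G)|$ whose constant term counts the
independent sets of $G$.

\section{Counters, multinomials, and tensor factors}\label{sec:structure}

This section involves no complexity assumption. We first describe the
tori preserved by a positive, positive definite operator. We then show
that for a closed torus the resulting factors split the set of colors.

\subsection{From an invariant torus to a multinomial identity}\label{sec:counters}

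\begin{theorem}[Multinomial structure]\label{thm:urns}
Let $\cT=\exp_\circ\cH$ be a torus on $\Omega$ with a nonconstant
member. Suppose $Q\cT\subseteq\cT$ for a matrix $Q>0$ with $Q\succ0$.
Then there are a finite set $\cA=\cA_1\sqcup\cdots\sqcup\cA_\nu$ with
$|\cA_k|\ge2$, functions $g_a:\Omega\to\mathbb Z_{\ge0}$ and numbers
$\gamma_a>0$ for $a\in\cA$, and integers $n_k\ge1$, such that the
vectors $\Psi(x)_\omega=\prod_ax_a^{g_a(\omega)}$ satisfy
\begin{equation}\label{eq:multinomial}
 \cT=\{\Psi(x):x\in\R_{>0}^{\cA}\},\qquad
 \sum_{\omega\in\Omega}\Psi(x)_\omega
   =\prod_{k=1}^\nu\Bigl(\sum_{a\in\cA_k}\gamma_ax_a\Bigr)^{n_k}.
\end{equation}
In particular, the vectors $(g_a(\omega))_{a\in\cA}$ are exactly the
nonnegative integer vectors with sum $n_k$ on each block $\cA_k$.
\end{theorem}
\begin{proof}
Let $p_\omega\in\cH^*$ be evaluation at $\omega$. We regard each
$h\in\cH$ as a linear function on $\cH^*$, so that
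$h(p_\omega)=h(\omega)$. Put $P=\{p_\omega:\omega\in\Omega\}$ and
$\mu(p)=|\{\omega:p_\omega=p\}|$.

\emph{1. Moves and their rates.}
Put $L=\log Q$. For $h\in\cH$, apply Lemma~\ref{lem:continuation} to
$F(t)=Q^t\exp_\circ h$. It shows that $\cH$ contains the function
\[
 \omega\longmapsto\sum_{\omega'}L_{\omega\omega'}e^{h(\omega')-h(\omega)}
   =\sum_{\delta\in P-P}e^{h(\delta)}\ell_\delta(\omega),
 \qquad
 \ell_\delta(\omega)=\sum_{\omega':\,p_{\omega'}=p_\omega+\delta}L_{\omega\omega'}.
\]
The functions $h\mapsto e^{h(\delta)}$ are linearly independent. Thus a
linear form vanishing on $\cH$ vanishes on each $\ell_\delta$, which
means that $\ell_\delta\in\cH$. Summing the symmetric matrix $L$ over
the pairs with $p_\omega=p$ and $p_{\omega'}=p+\delta$ in two ways gives
\begin{equation}\label{eq:balance}
 \mu(p)\,\ell_\delta(p)=\mu(p+\delta)\,\ell_{-\delta}(p+\delta).
\end{equation}
Call $\delta\ne0$ a \emph{move} if $\ell_\delta\ne0$, and say that it is
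\emph{allowed} at $p\in P$ if $\ell_\delta(p)\ne0$. In that case
\eqref{eq:balance} shows that $p+\delta\in P$ and that $-\delta$ is
allowed there.

Allowed moves connect $P$. To see this, let $P'$ be the set reachable
from one point, and consider the vectors $\omega\mapsto f(p_\omega)$
with $f$ supported on $P'$. The matrix $L$ sends $f$ to
$p\mapsto\sum_\delta\ell_\delta(p)f(p+\delta)$, so it preserves this
space. Hence so does $Q=e^L$, and $Q>0$ forces $P'=P$. Since
$|P|\ge2$, there is at least one move.

\emph{2. Each move transfers one token.}
Starting from $p\in P$, repeat a move $\delta$ for as long as it is
allowed. Since $P$ is finite, this stops after some number
$g_\delta(p)\ge0$ of steps, at a zero of $\ell_\delta$. By linearity,
$\ell_\delta(p)=c_\delta g_\delta(p)$ with $c_\delta=-\ell_\delta(\delta)$,
and $c_\delta\ne0$ because $\ell_\delta\ne0$. The \emph{counter}
$g_\delta=\ell_\delta/c_\delta$ therefore belongs to $\cH$ and satisfies
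\[
 g_\delta(\delta)=-1,\qquad g_\delta(p)\in\mathbb Z_{\ge0},\qquad
 p+g_\delta(p)\delta\in P\qquad(p\in P).
\]
Moves lie in $P-P$, so counters take integer values on them.

We claim that $g_\delta$ is the only counter lowered by $\delta$.
If $g_\epsilon(\delta)<0$, then
\[
 0\le g_\epsilon\bigl(p+g_\delta(p)\delta\bigr)\le g_\epsilon(p)-g_\delta(p),
\]
so $0\le g_\delta\le g_\epsilon$ on $P$. At the point
$p+g_\epsilon(p)\epsilon\in P$ the counter $g_\epsilon$ vanishes, and
hence so does $g_\delta$. This says that
$g_\delta=-g_\delta(\epsilon)\,g_\epsilon$. A nonzero integer multiple
of $g_\epsilon$ lying between $0$ and $g_\epsilon$ equals $g_\epsilon$,
which proves the claim.

List the distinct counters as $g_a$, $a\in\cA$, and think of $g_a(p)$
as the number of tokens in urn $a$. Let $g_\delta=g_a$ and
$g_{-\delta}=g_b$. The claim, applied to $\delta$ and $-\delta$, shows
that $\delta$ transfers one token from $a$ to $b\ne a$ and changes no
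other urn. It is allowed exactly when urn $a$ is nonempty. Join $a$ to
$b$ whenever such a move exists, and let $\cA_1,\ldots,\cA_\nu$ be the
components of this graph. Each has at least two urns. As $P$ is
connected, the number $n_k\ge1$ of tokens in $\cA_k$ is constant on $P$.

\emph{3. The counters are coordinates.}
Suppose distinct $p,p'\in P$ had the same counter values. A sequence of
allowed moves from $p$ to $p'$ could then be repeated indefinitely,
putting $p+m(p'-p)$ in $P$ for every $m\ge0$. So the counter values
determine the point.

Choose a spanning tree in each $\cA_k$, and a pair of moves $\pm\delta$
for each tree edge. These moves can redistribute the tokens arbitrarily
within each block. Hence every distribution occurs, and the tree moves
alone connect $P$.

Now let $f:P\to\R$ be a function whose increment along an allowed move
depends only on the move. Choose numbers $t_a$ so that $t_b-t_a$ is the
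increment along each tree move from $a$ to $b$. Then $f-\sum_at_ag_a$
is constant, hence a multiple of $\sum_{a\in\cA_1}g_a$. Thus $f$ is a
linear combination of the counters.

This applies to every $f\in\cH$, which proves the first half of
\eqref{eq:multinomial}. It also applies to
$f=\log\bigl(\mu\prod_ag_a!\big/\prod_kn_k!\bigr)$. Indeed, for an
allowed move $\delta$ from $a$ to $b$, equation~\eqref{eq:balance} reads
\[
 \mu(p)\,c_\delta\,g_a(p)=\mu(p+\delta)\,c_{-\delta}\,\bigl(g_b(p)+1\bigr),
\]
so the increment of $f$ is $\log(c_\delta/c_{-\delta})$. Consequently
there are $\gamma_a>0$ with
\[
 \mu(p)=\prod_kn_k!\;\prod_a\frac{\gamma_a^{g_a(p)}}{g_a(p)!}.
\]
The multinomial theorem gives the second half of \eqref{eq:multinomial}.
\end{proof}

\subsection{Triangles split the colors}

Call a closed torus on $X\times X$ \emph{multinomial} if it has the
description in Theorem~\ref{thm:urns} with a single block, and
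$\Psi(\iota)=I$ for some $\iota\in\{0,1\}^{\cA}$. The functions $g_a$
are nonconstant, so $|X|\ge2$.

\begin{proposition}[Tensor splitting]\label{prop:splitting}
Let $|X|\ge2$, and let $\cT$ be a closed torus on $X\times X$
containing a matrix $K\succ0$ with unit diagonal. Then $X$ can be
identified with a product $X_1\times\cdots\times X_\nu$ so that
\[
 \cT=\{N_1\otimes\cdots\otimes N_\nu:N_k\in\cT_k\},
\]
where $\cT_k$ is a multinomial torus on $X_k\times X_k$.
\end{proposition}
\begin{proof}
The operator $Q=K\otimes K$ acts by $N\mapsto KNK$, so
Theorem~\ref{thm:urns} applies with $\Omega=X\times X$. We write
$x^{(k)}$ and $g^{(k)}$ for the variables and counters of block $k$.
Let $K=\Psi(\kappa)$. Its off-diagonal entries are less than $1$, so its
largest entry is $\prod_k\max_{a\in\cA_k}\kappa_a^{n_k}=1$. Rescale the
blocks of $\kappa$ so that each maximum equals $1$. Then
$I=\lim_mK^{\circ m}=\Psi(\iota)$ for the zero--one vector
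$\iota=\lim_m\kappa^{\circ m}$. Put
\[
 \Delta_k=\sum_{a\in\cA_k:\,\iota_a=0}g_a.
\]
Thus $i=j$ if and only if $\Delta_k(i,j)=0$ for all $k$.

\emph{The triangle polynomial factors by blocks.}
Define
\[
 \tau(x,y,z)=\sum_{i,j,l\in X}\Psi(x)_{ij}\Psi(y)_{jl}\Psi(z)_{il},
 \qquad
 \langle y,z\rangle_k=\sum_{a\in\cA_k}\gamma_ay_az_a.
\]
For positive $x,y$ we have $\Psi(x)\Psi(y)=\Psi(v)$ for some $v$, and
then $\tau=\prod_k\langle v,z\rangle_k^{n_k}$ by
\eqref{eq:multinomial}. This gives the polynomial identity
\[
 \tau(x,y,z)\,\tau(x,y,\one)^{\nu-1}
   =\prod_k\tau\bigl(x,y,(\one,\ldots,z^{(k)},\ldots,\one)\bigr).
\]
Hence an irreducible factor $f$ of $\tau$ involves at most one block
of $z$.

Like $\tau$, the factor $f$ is homogeneous in each block of $x$, $y$,
and $z$. The polynomial $f(\iota,y,z)$ divides
$\tau(\iota,y,z)=\prod_k\langle y,z\rangle_k^{n_k}$, and the forms
$\langle y,z\rangle_k$ are irreducible because $|\cA_k|\ge2$. So $f$
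has the same degree in $y^{(k)}$ as in $z^{(k)}$, for every $k$.
Setting $y=\iota$ gives the same conclusion for $x^{(k)}$. Thus $f$
involves only one index $k$, and
\[
 \tau=\prod_k\tau_k\bigl(x^{(k)},y^{(k)},z^{(k)}\bigr).
\]
Call $\bigl(g^{(k)}(i,j),g^{(k)}(j,l),g^{(k)}(i,l)\bigr)$ the
\emph{$k$-pattern} of the triple $(i,j,l)$. The monomials of $\tau$
record the patterns that occur. The factorization therefore lets us
\emph{mix} them: given one triple for each $k$, some single triple has
all the corresponding $k$-patterns.

\emph{Coordinates.}
Suppose $\Delta_k(i,j)=0$, and let $l\in X$. Mix the $k$-pattern of
$(i,j,l)$ with the other patterns of $(i,i,i)$. The resulting triple
$(i',j',l')$ has $i'=j'$, so $g^{(k)}(i,l)=g^{(k)}(j,l)$. Starting from
$(l,i,j)$ gives $g^{(k)}(l,i)=g^{(k)}(l,j)$ in the same way. Conversely,
if rows $i,j$ of $g^{(k)}$ agree, then $\Delta_k(i,j)=\Delta_k(j,j)=0$.
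So $\Delta_k=0$ is an equivalence relation, and $g^{(k)}$ descends to
pairs in its set of classes $X_k$. The map $X\to\prod_kX_k$ is injective.

For surjectivity it suffices to change one coordinate at a time. Given
$i,l,k$, we need a color $j$ with
\[
 \Delta_k(j,l)=0,\qquad\Delta_{k'}(i,j)=0\quad(k'\ne k).
\]
The number of such colors is the $(i,l)$ entry of $\Psi(x)\Psi(y)$ for
suitable zero--one vectors $x,y$. This matrix is a limit of members of
$\cT$, so the number depends only on the values $g_a(i,l)$. Mixing the
$k$-pattern of $(i,l,l)$ with the other patterns of $(i,i,l)$ produces
a pair with the same values for which the number is positive.

We now have $\Psi(x)=\bigotimes_k\Psi_k(x^{(k)})$ with
$\Psi_k(\iota^{(k)})=I$. Let $\cT_k$ be the torus parametrized by
$\Psi_k$. Setting the other variables to $1$ in \eqref{eq:multinomial}
and rescaling the $\gamma_a$ gives its multinomial identity. Finally,
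tensoring all edge matrices of a gadget with $J$ tensors its signature
with a positive multiple of $J$. Hence $\cT_k$ is closed.
\end{proof}

\section{Deletion--contraction and the positive definite case}\label{sec:core}

Call a closed torus \emph{hard} if $\PlGH N$ is $\#\mathrm P$-hard for
one of its rational members $N$.

Fix a multinomial torus $\cT$ on $X\times X$, with exponent $n$, and put
\[
 \cD=\{a:\iota_a=1\},\qquad\Delta=\sum_{a\notin\cD}g_a,\qquad s=|X|^{1/n}.
\]
The function $\Delta$ vanishes exactly on the diagonal. Taking $x=\iota$
and $x=\one$ in \eqref{eq:multinomial} gives the first two of the
identities
\begin{equation}\label{eq:sums}
 \sum_{a\in\cD}\gamma_a=s,\qquad\sum_{a\in\cA}\gamma_a=s^2,\qquad
 \sum_{i,j}t^{\Delta(i,j)}=|X|\bigl(1+(s-1)t\bigr)^n,
\end{equation}
and the third follows from them and \eqref{eq:multinomial}.
The coefficient of $t$ shows that $s$ is rational. Since $s^n=|X|\ge2$,
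it is an integer and $s\ge2$.

\begin{lemma}[The root of the partition function]\label{lem:root-affine}
Let $u$ be a field of $\cT$, and let $v\in\R_{>0}^s$ satisfy
$\sum_iu_i^m=(\sum_cv_c^m)^n$ for all integers $m\ge0$. Put
\[
 N_{ij}=u_iu_j\,2^{-\Delta(i,j)},\qquad
 H_{cc'}=v_cv_{c'}\,2^{-[c\ne c']},
\]
where $[c\ne c']$ is $1$ if $c\ne c'$ and $0$ otherwise.
Then $N\in\cT$, and $Z_N(G)=Z_H(G)^n$ for every planar graph $G$.
\end{lemma}
\begin{proof}
In both matrices, replace the base $1/2$ on edge $e$ by a parameter
$t_e\in[0,1]$. Call the resulting partition functions $Z_N(\mathbf t)$
and $Z_H(\mathbf t)$. The second is affine in each $t_e$. For $t_e>0$,
the matrix $(u_iu_jt_e^{\Delta(i,j)})$ lies in $\cT$.

Let all parameters be positive. If $e$ is a loop, $Z_N(\mathbf t)$ does
not depend on $t_e$. Otherwise $G-e$ is a planar gadget whose terminals
are the ends of $e$. Its signature, multiplied entrywise by $uu^\tp$,
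equals $\Psi(x)$ for some positive $x$ independent of $t_e$.
By \eqref{eq:multinomial},
\[
 Z_N(\mathbf t)=\sum_{i,j}\Psi(x)_{ij}\,t_e^{\Delta(i,j)}
  =\Bigl(\sum_{a\in\cD}\gamma_ax_a+t_e\sum_{a\notin\cD}\gamma_ax_a\Bigr)^n.
\]
Thus $Z_N(\mathbf t)^{1/n}$ is also affine in each $t_e$. By continuity
this holds on all of $[0,1]^{E(G)}$.

It remains to compare the two functions at $\mathbf t\in\{0,1\}^{E(G)}$.
In both models, $t_e=0$ forces equal colors at the ends of $e$, and
$t_e=1$ imposes no constraint. Let $C$ range over the components of the
spanning subgraph with edges $\{e:t_e=0\}$, and let $m(C)$ be the sum
of the degrees in $G$ of the vertices of $C$. Then
\[
 Z_N(\mathbf t)=\prod_C\sum_iu_i^{m(C)}
  =\Bigl(\prod_C\sum_cv_c^{m(C)}\Bigr)^n=Z_H(\mathbf t)^n.\qedhere
\]
\end{proof}

\begin{lemma}[The remaining factor is a cube]\label{lem:cube}
If the multinomial torus $\cT$ is not hard, then
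$\cT=\{(c\,t^{\Delta(i,j)}):c,t>0\}$, and $X$ can be identified with
$\{\pm1\}^n$ so that $\Delta$ is Hamming distance.
\end{lemma}
\begin{proof}
When $u$ and $v$ are rational, Lemma~\ref{lem:root-affine} reduces
$\PlGH H$ to $\PlGH N$ by extracting a positive rational root.
Taking $u=\one$ and $v=\one$ gives $H=(I_s+J_s)/2$. Therefore $s=2$.

\emph{There are only two counters.}
By \eqref{eq:multinomial}, $\gamma_a^n$ counts the pairs with $g_a=n$,
so $\gamma_a\ge1$. If $|\cD|\ge2$, then \eqref{eq:sums} forces
$\cD=\{a,b\}$ with $\gamma_a=\gamma_b=1$. Consider the field
$u_i=2^{g_a(i,i)}$. Setting $x_a=2^m$, $x_b=1$, and all other variables
to zero in \eqref{eq:multinomial} gives $\sum_iu_i^m=(2^m+1)^n$.
We may thus take $v=(2,1)$, and $H$ is the hard matrix \eqref{eq:biased}.

Hence $|\cD|=1$, and every member of $\cT$ has constant diagonal.
Since $\Psi(x)J\in\cT$, all rows of $\Psi(x)$ have the same sum, as
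polynomials in $x$. In particular every row contains a pair with
$g_a=n$, so $\gamma_a^n\ge|X|=2^n$ for all $a$. As $\sum_a\gamma_a=4$,
there are just two counters, $\Delta$ and $n-\Delta$. This gives the
stated form of $\cT$. Closure under transposition makes $\Delta^\tp$ a
multiple of $\Delta$, and summing entries gives $\Delta^\tp=\Delta$.

\emph{Recovering the bits.}
For numbers $x,y>0$, closure gives
$\sum_lx^{\Delta(i,l)}y^{\Delta(l,j)}=c\,t^{\Delta(i,j)}$ for some $c,t>0$.
By \eqref{eq:sums}, each row of $(x^{\Delta(i,l)})$ sums to $(1+x)^n$.
Taking $i=j$ gives $c=(1+xy)^n$, and summing over $j$ gives
$(1+x)(1+y)=(1+xy)(1+t)$. Therefore
\begin{equation}\label{eq:cube}
 \sum_lx^{\Delta(i,l)}y^{\Delta(l,j)}
   =(1+xy)^{n-\Delta(i,j)}(x+y)^{\Delta(i,j)}.
\end{equation}
Put $\Gamma=nJ-2\Delta$. Applying $(n-2x\partial_x)(n-2y\partial_y)$ to
\eqref{eq:cube} at $x=y=1$ gives $\Gamma^2=2^n\Gamma$. So $2^{-n}\Gamma$
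is an orthogonal projection, of rank equal to its trace $n$.

Fix a color $o$. There are $n$ colors $o_1,\ldots,o_n$ with
$\Delta(o,o_r)=1$. The vectors
\[
 \phi_r=\Delta(o_r,\cdot)-\Delta(o,\cdot)=\tfrac12\Gamma(e_o-e_{o_r})
\]
have entries $\pm1$, by \eqref{eq:cube} for the pair $(o,o_r)$.
In particular $\Delta(o_r,o_{r'})=2$ for $r\ne r'$, and so
\[
 \phi_r^\tp\phi_{r'}=2^{n-2}\bigl(n-2(n-2)+(n-4)\bigr)=0.
\]
The $\phi_r$ thus form an orthogonal basis of the range of $\Gamma$,
each of squared norm $2^n$. Hence $\Gamma=\sum_r\phi_r\phi_r^\tp$.
This says that $\Delta(i,j)$ is the Hamming distance between
$(\phi_r(i))_r$ and $(\phi_r(j))_r$. The map $i\mapsto(\phi_r(i))_r$ is
therefore injective, and it is bijective because $|X|=2^n$.
\end{proof}

An \emph{Ising matrix} on $\{\pm1\}^d$ is a matrix with entries
$\exp(c+\sum_r\theta_rx_rx'_r)$. It is a positive multiple of
$T(\boldsymbol\rho)$ with $\rho_r=e^{-2\theta_r}$. If its rows are
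distinct, then all $\rho_r\ne1$ and it is invertible.

\begin{theorem}[Tori with a positive definite member]\label{thm:core}
Let $\cT$ be a closed torus on $X\times X$ containing a positive
definite matrix with unit diagonal. If $\cT$ is not hard, then $X$ can
be identified with some $\{\pm1\}^d$ so that every member of $\cT$ is
an Ising matrix.
\end{theorem}
\begin{proof}
For $|X|=1$ take $d=0$. Otherwise apply Proposition~\ref{prop:splitting}.
Since $Z_{N\otimes J_m}(G)=m^{|V(G)|}Z_N(G)$, no factor $\cT_k$ is hard.
Apply Lemma~\ref{lem:cube} to each factor.
\end{proof}

\section{Amplitudes, bipartite components, and zeros}\label{sec:nonnegative}

We first deduce the classification of positive sources, and then show
that it already determines the possible zero patterns.

\subsection{Positive interactions}

\begin{proposition}[Positive sources]\label{prop:positive}
Suppose a source $(B,w)$ has distinct rows and distinct columns and is
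not $\#\mathrm P$-hard. Then there are identifications
$X=X_0\times\{\pm1\}^d$ and $Y=Y_0\times\{\pm1\}^d$ under which
\[
 B=(ab^\tp)\otimes T(\boldsymbol\rho),\qquad a,b>0,\quad\rho_r\ne1,
\]
and $w$ depends only on the first coordinate on each side. For a
symmetric source, the two identifications coincide and $a=b$.
\end{proposition}
\begin{proof}
\emph{Merging proportional rows.}
Let $\cT$ be the torus of Lemma~\ref{lem:torus}. It contains the Gram
matrix $\Gamma=B\diag(w|_Y)B^\tp$. So $a_i=\sqrt{\Gamma_{ii}}$ is a
field, and the matrix $K_{ij}=\Gamma_{ij}/(a_ia_j)$ lies in $\cT$.
Write $i\sim j$ when rows $i,j$ of $B$ are proportional, and let
$\bar X$ be the set of classes. The entry $K_{ij}$ depends only on the
two classes. By Cauchy--Schwarz, it is $1$ if $i\sim j$ and smaller
otherwise. For every field $u$, a pendant edge and a limit show that
\[
 \hat u_i=\sum_{j\sim i}w_ju_j=\lim_{m\to\infty}\sum_j(K_{ij})^mw_ju_j
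\]
is again a field.

The members of $\cT$ whose entries depend only on classes form a torus
$\bar\cT$ on $\bar X\times\bar X$. Placing the field $1/\hat\one$ at a
vertex gives every class total weight one. Doing so at the internal
vertices of a gadget shows that $\bar\cT$ is closed. Doing so at all
vertices of an instance shows, by Lemma~\ref{lem:torus}(2), that
$\bar\cT$ is not hard. On $\bar X$, the matrices $K^{\circ m}$ tend to
$I$ and so are eventually positive definite. Theorem~\ref{thm:core}
now identifies $\bar X$ with $\{\pm1\}^d$ so that $\bar\cT$ consists of
Ising matrices.

\emph{Amplitudes and weights.}
For every field $u$, the matrix $\hat u\one^\tp$ lies in $\bar\cT$ and
so has constant diagonal. Taking $u=a^{\circ t}$, we see that
$\sum_{j\in x}w_ja_j^t$ is the same function of $t$ for every class $x$.
The $a_j$ within a class are distinct, because the rows of $B$ are.
By linear independence of exponentials, all classes carry the same set
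$X_0$ of pairs $(a_j,w_j)$. This gives $X=X_0\times\bar X$.

The same argument for columns gives norms $b_j$ and
$Y=Y_0\times\bar Y$, with $\bar Y$ a cube. The ratio $B_{ij}/(a_ib_j)$
depends only on the classes of $i$ and $j$. Viewing $a,b$ as vectors on
$X_0,Y_0$, we obtain $B=(ab^\tp)\otimes C$, where $C$ has pairwise
nonproportional rows and pairwise nonproportional columns.

For a symmetric source, use the same data on both sides. Then
$B\in\cT$, so $C\in\bar\cT$ is an Ising matrix with distinct rows.
Absorbing a scalar into $a$ finishes this case.

\emph{Aligning the two sides.}
Let the source be bipartite. For $m\ge1$, the signature
$B^{\circ m}\diag(w|_Y)B^\tp$ has entries
$a_i^ma_{i'}(C^{\circ m}C^\tp)_{xx'}$ up to a constant factor, where
$i\in x$ and $i'\in x'$. Hence $C^{\circ m}C^\tp\in\bar\cT$.
In particular $CC^\tp$ is an Ising matrix. As the Gram matrix of
distinct vectors it has distinct rows, so it is invertible. The same
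holds for $C^\tp C$. Thus $C$ is invertible and $\bar Y=\{\pm1\}^d$.

Put $\Lambda=\log_\circ C$, and apply Lemma~\ref{lem:continuation} to
$F(t)=C^{\circ t}C^\tp$. First, $JC^\tp$ is an Ising matrix with equal
rows, so it is constant and $C\one$ is a multiple of $\one$. Second,
$\Lambda C^\tp$ has entries of the form $c_0+\sum_rc_rx_rx'_r$.
Multiplying on the right by $(C^\tp)^{-1}$ shows that the columns of
$\Lambda$ are affine functions of $x$, all with the same sum. By
symmetry its rows are affine functions of $y$, all with the same sum.
Therefore
\[
 C_{xy}=\exp(c+x^\tp Uy)
\]
for a scalar $c$ and a $d\times d$ matrix $U$.

Put $v=(x+x')/2$, which ranges over $\{0,\pm1\}^d$. Summing over $y$
shows that $(CC^\tp)_{xx'}$ is a constant times
$\Phi(v)=\prod_l\cosh\bigl(2(v^\tp U)_l\bigr)$. Since $CC^\tp$ is an
Ising matrix, $x_rx'_r=2v_r^2-1$, and $\Phi(0)=1$, we have
$\Phi(v)=\exp(2\sum_r\theta_rv_r^2)$. For $r\ne r'$ it follows that
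\[
 1=\frac{\Phi(e_r+e_{r'})\,\Phi(e_r-e_{r'})}{\Phi(e_r)^2\,\Phi(e_{r'})^2}
  =\prod_l\bigl(1-\tanh^2(2U_{rl})\tanh^2(2U_{r'l})\bigr).
\]
Every factor lies in $(0,1]$, so different rows of $U$ have disjoint
supports. No row of $U$ is zero, since the rows of $C$ are distinct.
Permuting the coordinates of $y$ therefore makes $U$ diagonal, and
$C$ becomes an Ising matrix with distinct rows. Absorb its scalar
into $a$.
\end{proof}

\subsection{Zero entries by continuation}

Let $M,w$ be as in Theorem~\ref{thm:weighted}, and consider a support
component other than $[0]$. If its graph is bipartite, let $X,Y$ be the
two sides. If it has an odd cycle or a loop, let $X=Y$ be its color set.
In either case the support of the submatrix $M[X,Y]$ is connected, as a
bipartite graph between rows and columns.

\begin{lemma}[No other zeros]\label{lem:zeros}
If $\PlGH{M,w}$ is not $\#\mathrm P$-hard, then $M[X,Y]>0$, and
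$(M[X,Y],w)$ satisfies the hypotheses of Proposition~\ref{prop:positive}.
\end{lemma}
\begin{proof}
Put $D=\diag(w)$ and $S=D^{1/2}MD^{1/2}$. For $m\ge0$, a path of length
$2m+1$ has signature
\[
 M_m=D^{-1/2}S^{2m+1}D^{-1/2}.
\]
Put $B_m=M_m[X,Y]$. The matrix $M_m$ has the same kernel as $M$, so its
rows are distinct. Those indexed by $X$ vanish outside $Y$, and those
indexed by $Y$ vanish outside $X$. Hence $B_m$ has distinct rows and
distinct columns.

Whenever $B_m>0$, the source $(B_m,w)$ reduces to $\PlGH{M,w}$:
replace each edge by a path, and use Lemma~\ref{lem:pin} on each
connected component of the input to restrict one vertex to its side.
So Proposition~\ref{prop:positive} applies to every positive $B_m$.
It remains to prove that $B_0>0$.

By connectedness, $B_m>0$ for all large $m$. Up to renaming $X_0$ and
$Y_0$, there are finitely many identifications as in the proposition,
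so one of them serves for infinitely many $m$. For these $m$, the entry
of $B_m$ at $((\alpha,x),(\beta,y))$ depends only on
$(\alpha,\beta,x_1y_1,\ldots,x_dy_d)$, and the resulting array is a
tensor of rank at most one. These conditions are polynomial: they
consist of equalities of entries and the vanishing of the $2\times2$
minors of the flattenings.

For all $m\ge0$, the entries of $B_m$ are fixed linear combinations of
the functions $(\lambda^2)^m$, where $\lambda$ ranges over the nonzero
eigenvalues of $S$. Lemma~\ref{lem:continuation} extends the polynomial
conditions to $m=0$. Thus
\[
 (B_0)_{(\alpha,x),(\beta,y)}=a_\alpha b_\beta\prod_rf_r(x_ry_r)
\]
for real numbers $a_\alpha$, $b_\beta$, and $f_r(\pm1)$. A zero
$a_\alpha$ or $b_\beta$ would give a zero row or column. A zero value of
$f_r$ would make $x_ry_r$ constant on the support, which would then
split according to $x_r$. Both contradict connectedness, so $B_0$ has
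no zero entry.
\end{proof}

\subsection{Completing the classification}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weighted}]
\emph{Necessity.}
Suppose $M$ has distinct rows and $\PlGH{M,w}$ is not hard. Apply
Lemma~\ref{lem:zeros} and Proposition~\ref{prop:positive} to each
component other than $[0]$. A nonbipartite component becomes
$(aa^\tp)\otimes T(\boldsymbol\rho)$. A bipartite component has
off-diagonal blocks $(ab^\tp)\otimes T(\boldsymbol\rho)$ and
$(ba^\tp)\otimes T(\boldsymbol\rho)$. In both cases all $\rho_r\ne1$ and
the weights are $\lambda\otimes\one$, as Theorem~\ref{thm:weighted}
requires.

For Theorem~\ref{thm:main}, start with unit weights, merge identical
rows, and apply the preceding paragraph. The entries of $\lambda$ are
then the sizes of the merged classes. Undoing the merge repeats each
entry of $a$ or $b$ that many times, which leaves $A$ elementary.
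Zero rows become components $[0]$.

\emph{Sufficiency.}
The partition function is multiplicative over the components of $G$.
For connected $G$ it is additive over the support components of $M$,
and $[0]$ contributes only when $G$ has no edges. For the other
components,
\[
 Z_{A\otimes T(\boldsymbol\rho),\,\lambda\otimes\one}(G)
  =Z_{A,\lambda}(G)\prod_rZ_{W(\rho_r)}(G).
\]
All parameters may be taken algebraic, since they can be read from the
entries of $M$ by ratios and square roots. The FKT algorithm evaluates
the Ising factors. For $A=aa^\tp$, the first factor is
$\prod_v\sum_i\lambda_ia_i^{\deg v}$. For bipartite $A$, it is a sum
over the at most two proper assignments of the vertices of $G$ to the
sides of $A$, and each term is a product of the same kind.
\end{proof}

\end{document}
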